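\documentclass[10pt, a4paper, reqno, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ghat}{\widehat{\Gamma}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
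\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{null}

\title[Growth of $\Sha$ in dihedral extensions and anticyclotomic towers]{Growth of $\Sha(A/L)$ in dihedral extensions and its consequences for the anticyclotomic Iwasawa theory of $\GL_2$-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a number field $F$, let $K/F$ be quadratic and let $L/K$ be an abelian $p$-extension of exponent $q$, dihedral over $F$. Under the usual hypotheses of control theory, we prove that the dimension of the $\fP$-Selmer group of $A/L$ is at least $[L:K]$ times the mean nullity of an alternating $r\times r$ matrix over $\F_q$, where $r$ is the dimension over $K$. For a modular abelian variety of $\GL_2$-type with a non-torsion Heegner point, we deduce that if $\Sha(A/K)[\fP]\neq0$, then $\Sha[\fP]$ is unbounded in anticyclotomic $\Z_p^d$-extensions with $d\ge4$. In analytic rank zero and for $d\ge 2$, we show that the normalised Birch--Swinnerton-Dyer quotients along the tower attached to one prime converge $p$-adically to an explicit irrational algebraic number.
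\end{abstract}

\maketitle

\section{Introduction}

This article studies how the Shafarevich--Tate groups in an anticyclotomic tower are governed by the bottom layer. Matar and Nekov\'a\v{r} \cite{MN} proved a vanishing theorem of this kind for elliptic curves over $\Q$. Mastella, Matar and Zerman \cite{MMZ} extended it to totally real fields, where the tower may have any rank. We begin with their statement.

Let $A$ be a quotient of the Jacobian of a Shimura curve over a totally real field $F$, with $\End_F(A)=\cO_E$ and $[E:\Q]=\dim A$. Let $K/F$ be a CM extension satisfying the Heegner hypothesis, and $y_K\in A(K)$ the Heegner point. Fix primes $\fP$ of $E$ and $\p$ of $F$ above an odd prime $p$, with $\p$ unramified of degree $d$ over $\Q$. Let $K_\infty/K$ be the anticyclotomic $\Z_p^d$-extension attached to $\p$, and $K_n$ its layer with group $(\Z/p^n\Z)^d$.

\begin{theorem}[{\cite[Theorem 6.2]{MMZ}}]\label{th:MMZ}
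Assume the hypotheses of \cite[Section 6]{MMZ}, which include that $A$ is ordinary and non-anomalous above $p$ and has component groups of order prime to $p$. If $A[\fP]$ is absolutely irreducible over $K$ and $y_K\notin\fP A(K)$, then $\rk_{\cO_E}A(L)=[L:K]$ and $\Sha(A/L)[\fP^\infty]=0$ for every finite layer $L$ of $K_\infty/K$.
\end{theorem}

We ask what happens when the Selmer group over $K$ is larger, and in particular whether the conclusion can survive up to a bounded error. Main conjectures, such as the one studied in \cite{How}, do not decide this for $d>1$. They describe characteristic ideals, which ignore everything of codimension at least two.

Our first main result is a lower bound at finite level. It holds for any abelian variety with an action of a totally real $\cO_E$ (one may take $E=\Q$) and any quadratic extension $K/F$ of number fields. For $r\ge0$ and a power $q$ of $p$, let
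\[
\rho_r(q)=\text{the mean of $\dim\ker H$ over all alternating $r\times r$ matrices $H$ over $\F_q$}.
\]
Thus $\rho_0=0$, $\rho_1=1$, $\rho_2=2q^{-1}$ and $\rho_3=1+2q^{-3}$. The assumptions below are stated in Section \ref{sec:av}. They all hold in the setting of Theorem \ref{th:MMZ}, with no condition on $y_K$.

\begin{theorem}\label{th:main}
Assume \eqref{Pol} and \eqref{Coh}, and put $r=\dim\Sel_\fP(A/K)$. Let $L/K$ be a finite extension satisfying \eqref{Dih} and \eqref{Loc}, whose Galois group is killed by a power $q>1$ of $p$. Then
\[
\dim\Sel_\fP(A/L)\ \ge\ \rho_r(q)\cdot[L:K].
\]
In particular, if $r$ is odd and $r>1$, then $\dim\Sel_\fP(A/L)\ge(1+2q^{-3})[L:K]$.
\end{theorem}

The term $[L:K]$ is the one predicted by root numbers. For elliptic curves, Mazur and Rubin \cite{MR07} obtained it for the corank of the $p^\infty$-Selmer group. The second term has no such explanation. Nor does it come from genus theory, which is the source of the large Selmer groups of \cite{Mat,Ces}, because under \eqref{Loc} all the local contributions vanish.

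Theorem \ref{th:main} alone does not say whether the excess lies in the Mordell--Weil group or in $\Sha$. When $y_K$ has infinite order we can force it into $\Sha$, and we obtain the following counterpart of Theorem \ref{th:MMZ}.

\begin{theorem}\label{th:tower}
Let $A$, $K$ and $y_K$ be as at the beginning of this introduction. Assume \eqref{Pol}, that $A[\fP]$ is absolutely irreducible over $K$, and that $y_K$ has infinite order. Let $K_\infty/K$ be any $\Z_p^d$-extension satisfying \eqref{Dih} and \eqref{Loc}, with $d\ge4$. If $\Sha(A/K)[\fP]\ne0$, there are fields $K\subseteq L_n\subseteq K_n$ such that
\[
\dim\Sha(A/L_n)[\fP]\ \ge\ (1-o(1))\,p^{(d-3)n}\qquad(n\to\infty).
\]
\end{theorem}

Theorem \ref{th:tame} gives an analogue for ring class fields ramified away from $p$. It applies already to elliptic curves over $\Q$, and there the growth is linear in the degree.

The proof of Theorem \ref{th:main} has two steps. We first write $\Sel_\fP(A/L)$ as the kernel of an alternating matrix over the group ring. This step adapts known ideas: the description of Selmer groups as intersections of Lagrangians \cite{PR,BKLPR}, and the organising matrices of \cite{MR05}. We then deform the matrix to the generic alternating matrix, using that its entries have vanishing $q$-th power. This use of Frobenius is in the spirit of Hilbert--Kunz theory \cite{Kun}. It turns the random matrices which serve as a heuristic model in \cite{BKLPR} into a bound for each individual $A$ and $L$. The exponent $3$ is the codimension of the Pfaffian locus of \cite{BE}.

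Finally, we consider analytic rank zero and the part of $\Sha$ prime to $p$. Let $A/F$ be of $\GL_2$-type, attached to a Hilbert newform of parallel weight two and trivial central character, and let $K/F$ be any CM extension. For a prime $\p$ we define $K_\infty$ and $K_n$ as above, and we write
\[
B_n=L(A/K_n,1)\,|D_{K_n}|^{\dim A/2}\big/\,\Omega_{A/K_n}
\]
for the Birch--Swinnerton-Dyer quotient. Let $\eta=1$ if $\p$ splits in $K$, and $\eta=-1$ if it is inert. If $A$ is ordinary at $\p$, put
\[
\beta=\prod_\alpha\alpha,\qquad \cE=\prod_\alpha(1-\alpha^{-1})(1-\eta\alpha^{-1}),
\]
where $\alpha\in\bar\Q_p$ runs over the unit roots of the Frobenius polynomial of $A$ at $\p$, with multiplicity. Both numbers lie in $\Z_p$, and $\cE$ is a unit exactly when $A/K$ is non-anomalous above $\p$. Let $\langle\,\cdot\,\rangle\colon\Q_p^\times\to1+p\Z_p$ be the projection that kills $p$ and the roots of unity.

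\begin{theorem}\label{th:limit}
Suppose that $L(A/K,1)\ne0$, and let $p$ lie outside a finite set depending on $A$ and $K$. Let $\p\mid p$ have norm $q=p^d$ with $d\ge2$, and suppose that $A$ is ordinary at $\p$ and $\cE\in\Z_p^\times$. Then, for every $n$, the number $B_n/B_0^{q^n}$ is rational and
\[
\frac{B_n}{B_0^{q^n}}\ \equiv\ \lambda:=\Bigl(\langle\beta\rangle^{\frac{2-q}{q-1}}\,\langle\cE\rangle^{-1}\Bigr)^2\pmod{p^{(d-1)n+1}}.
\]
The number $\lambda$ is algebraic, and no positive power of it is rational. Consequently, if the Birch--Swinnerton-Dyer formula holds for $A$ over the fields $K_n$, the prime-to-$p$ part of $\#\Sha(A/K_n)$ tends to infinity.
\end{theorem}

Class numbers are known to converge $p$-adically in $\Z_p$-extensions \cite{Kis}. The new feature here is that for $d\ge2$ the limit can be computed, and it depends only on the reduction at $\p$ and on $\eta$.

These results fall short of a full description of $\Sha$ in the tower. Theorems \ref{th:main} and \ref{th:tower} give lower bounds only, and we do not show that the exponent $d-3$ is attained. The last assertion of Theorem \ref{th:limit} is conditional. The formula it needs is covered neither by the result announced in \cite{OA} for elliptic curves over $\Q$ nor by the conditional results of \cite{Li} over CM fields.

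\subsection{Outline of the paper}
Section \ref{sec:av} fixes the assumptions and proves the control theorem. Section \ref{sec:bound} contains the proof of Theorem \ref{th:main}. In Section \ref{sec:iwasawa} we pass to infinite towers and prove Theorem \ref{th:tower}. Section \ref{sec:limit}, which is independent of the others, proves Theorem \ref{th:limit}.

\subsection{Notation and assumptions}
The prime $p$ is always odd. We write $\cO$ for the completion of $\cO_E$ at $\fP$ and $k$ for its residue field. Dimensions of $\fP$-torsion modules are taken over $k$. At a finite place $v$, we denote by $k_v$ the residue field, by $\tilde A_v$ the special fibre of the N\'eron model and by $\Phi_v$ its group of components. For an abelian pro-$p$ group $\Gamma$, the group of its $\bar\Q_p$-valued continuous characters of finite order is $\Ghat$.

\section{Abelian varieties and Selmer groups}\label{sec:av}

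\subsection{Selmer and Shafarevich--Tate groups}
Until the end of Section \ref{sec:iwasawa}, $K/F$ is a quadratic extension of number fields and $A/F$ is an abelian variety with $\cO_E\subseteq\End_F(A)$, where $E$ is totally real. Put $W=A[\fP]$. We assume throughout:
\begin{gather}
\text{$A/F$ has an $\cO_E$-linear polarisation of degree prime to $p$;}\tag{Pol}\label{Pol}\\
H^0(K(W)/K,W)=H^1(K(W)/K,W)=0.\tag{Coh}\label{Coh}
\end{gather}

\begin{remark}\label{rk:coh}
Condition \eqref{Coh} holds if $W$ is two-dimensional and absolutely irreducible over $K$. Indeed, by Dickson's classification the image of $G_K$ then either has order prime to $p$ or contains $-1$; compare \cite[Lemma 4.2]{MMZ}.
\end{remark}

For a finite extension $L/K$ and $M\in\{1,\infty\}$, let
\[
\Sel_{\fP^M}(A/L)=\ker\Bigl(H^1(L,A[\fP^M])\to\prod_wH^1(L_w,A)\Bigr).
\]
Kummer theory applies after localising $A(\bar F)$ at $\fP$, so $\fP$ need not be principal. Let $s(L)$ be the $\cO$-corank of $\Sel_{\fP^\infty}(A/L)$. Let $t(L)$ be the number of cyclic factors of the quotient of $\Sha(A/L)[\fP^\infty]$ by its maximal divisible submodule. Thus $t(L)\le\dim\Sha(A/L)[\fP]$.

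If $L/K$ is a $p$-extension, then $A(L)[\fP]=0$ by \eqref{Coh}, since a $p$-group acting on a non-zero $k$-vector space has non-zero invariants. Hence $\Sel_\fP(A/L)=\Sel_{\fP^\infty}(A/L)[\fP]$, and
\begin{equation}\label{eq:st}
\dim\Sel_\fP(A/L)=s(L)+t(L).
\end{equation}

\subsection{Duality}\label{sec:duality}
By \eqref{Pol}, the Weil pairing gives a perfect, alternating, $G_F$-equivariant $k$-bilinear pairing $W\times W\to k(1)$; see \cite[Section 2.4]{MMZ}. The cup product is therefore a perfect \emph{symmetric} pairing on each $H^1(L_w,W)$. We use three standard facts.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The Kummer image $H^1_f(L_w,W)=\ker\bigl(H^1(L_w,W)\to H^1(L_w,A)\bigr)$ is its own annihilator. This is Tate's local duality \cite[I.3]{Mil}.
\item\label{D2} Let $Q$ be a finite set of primes of $F$, and define $\Sel^Q(L)\supseteq\Sel_\fP(A/L)$ by dropping the conditions above $Q$. Then the image of $\Sel^Q(L)$ in $\bigoplus_{w\mid Q}H^1(L_w,W)$ is its own annihilator. This follows from \ref{D1} and Poitou--Tate duality \cite[Theorem 2.3.4]{MR04}.
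\item\label{D3} The integer $t(L)$ is even, by the Cassels--Tate pairing \cite{Fla}.
\end{enumerate}

\subsection{Dihedral extensions and control}
For an extension $L/K$, possibly infinite, consider the following conditions:
\begin{equation}\tag{Dih}\label{Dih}
\begin{gathered}
\text{$L/F$ is Galois, $\Gal(L/K)$ is an abelian pro-$p$ group,}\\
\text{and $\Gal(K/F)$ acts on it by inversion;}
\end{gathered}
\end{equation}
\begin{equation}\tag{Loc}\label{Loc}
\text{every finite place $v$ of $K$ satisfies (a), (b) or (c) below.}
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item $v$ splits completely in $L$.
\item $v$ is unramified in $L$, and $\Phi_v(k_v)[\fP]=0$.
\item $A$ has good reduction at $v$, ordinary if $v\mid p$, and $\tilde A_v(k_v)[\fP]=0$.
\end{enumerate}

The next lemma is a form of Mazur's control theorem \cite{Maz}.

\begin{lemma}\label{lem:control}
Assume \eqref{Dih} and \eqref{Loc}, and let $M\subseteq M'$ be finite layers of $L/K$.
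\begin{enumerate}[label=(\roman*)]
\item For all places $w'\mid w$, the restriction $H^1(M_w,A)[\fP^\infty]\to H^1(M'_{w'},A)$ is injective.
\item Restriction identifies $\Sel_\fP(A/M)$ and $\Sel_{\fP^\infty}(A/M)$ with the $\Gal(M'/M)$-invariants of the corresponding groups over $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to treat the $\fP$-torsion, which is $H^1(M_w,W)/H^1_f(M_w,W)$. This group vanishes at the infinite places. At the finite places, the residue extensions have $p$-power degree, so conditions (a)--(c) persist over every finite layer. Case (a) is clear.

In case (b) the kernel lies in $H^1(M_w^{\mathrm{ur}}/M_w,A)\cong H^1(k_w,\Phi_w)$, by \cite[I.3.8]{Mil}. The $\fP$-primary part of this group has the same order as $\Phi_w(k_w)[\fP^\infty]=0$.

In case (c) with $v\nmid p$ we have $H^0(M_w,W)=0$. Duality and the Euler characteristic formula give $H^1(M_w,W)=0$.

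In case (c) with $v\mid p$, consider the reduction sequence $0\to C\to W\to D\to0$. Inertia acts on the Tate module of the formal group through the cyclotomic character. That Tate module is therefore isotropic, and so is $C$. It follows that the kernel of $H^1(M_w,W)\to H^1(M_w,D)$ is isotropic. This kernel contains $H^1_f(M_w,W)$, because $\tilde A_w(k_w)[\fP]=0$, so the two are equal by \ref{D1}. The same holds over $M'_{w'}$. Finally $H^1(M_w,D)\to H^1(M'_{w'},D)$ is injective, because $H^0(M'_{w'},D)=0$.

(ii) Since $A(M')[\fP]=0$, this follows from (i) and inflation--restriction.
\end{proof}

\section{A lower bound for $\Sel_\fP(A/L)$}\label{sec:bound}

In this section $L/K$ is finite and satisfies \eqref{Dih} and \eqref{Loc}. Put $G=\Gal(L/K)$ and $R=k[G]$. The ring $R$ is local and self-injective, and its maximal ideal $\m$ is the augmentation ideal. Fix $\tau\in\Gal(L/F)\smallsetminus G$. Then $\tau^2\in G$ is both fixed and inverted by $\tau$, so $\tau^2=1$.

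\subsection{Choosing the auxiliary primes}

\begin{lemma}\label{lem:Q}
There is a finite set $Q$ of primes of $F$, split completely in $L$, such that the map $\Sel_\fP(A/K)\to\bigoplus_{v\mid Q}H^1(K_v,W)$ is injective.
\end{lemma}

\begin{proof}
Let $N=L(W)$, a Galois extension of $F$. Since $G$ is abelian, $\Gal(N/K(W))$ is central in $\Gal(N/K)$. Hence
\[
H^1(N/K(W),W)^{G_K}=\Hom\bigl(\Gal(N/K(W)),W^{G_K}\bigr)=0,
\]
and \eqref{Coh} gives $H^1(N/K,W)=0$. So a non-zero $c\in\Sel_\fP(A/K)$ restricts to a non-zero homomorphism $G_N\to W$. By Chebotarev's theorem, this homomorphism is non-zero on the Frobenius of some prime of $N$ that is unramified and of degree one over $F$. The prime of $F$ below it splits completely in $N$. Take one such prime for each of the finitely many $c$.
\end{proof}

\subsection{Two Lagrangians}
Fix such a set $Q$. Put
\[
V=\bigoplus_{w\mid Q}H^1(L_w,W),\qquad Y=\bigoplus_{w\mid Q}H^1_f(L_w,W),
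\]
and let $U\subseteq V$ be the image of $\Sel^Q(L)$. The modules $V$ and $Y$ are free over $R$, because the primes of $Q$ split completely.

\begin{lemma}\label{lem:free}
The map $\Sel^Q(L)\to U$ is bijective, and $U$ is free over $R$. In particular $\Sel_\fP(A/L)\cong U\cap Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:control}(i) and inflation--restriction, $\Sel^Q(L)^G=\Sel^Q(K)$. So a $G$-invariant element of the kernel of $\Sel^Q(L)\to V$ is a class of $\Sel_\fP(A/K)$ that vanishes above $Q$. It is zero by Lemma \ref{lem:Q}. As $G$ is a $p$-group, the whole kernel is zero.

Applying \ref{D2} over $L$ and over $K$, we get
\[
\dim U=\tfrac12\dim V=\#G\cdot\tfrac12\sum_{v\mid Q}\dim H^1(K_v,W)=\#G\cdot\dim U^G.
\]
The socle of $U$ is $U^G$, so $U$ embeds in $R^{\dim U^G}$. By the dimension count, this embedding is an isomorphism.
\end{proof}

The sum $(\ ,\ )$ of the local pairings on $V$ is symmetric and $\Gal(L/F)$-invariant. Define
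\[
[x,y]=\sum_{g\in G}(gx,\tau y)\,g^{-1}\in R\qquad(x,y\in V).
\]
This pairing is $R$-linear in $x$. It is symmetric, because \eqref{Dih} gives
\[
(gx,\tau y)=(\tau gx,y)=(g^{-1}\tau x,y)=(gy,\tau x).
\]
It is perfect, because taking the coefficient of $1$ identifies $\Hom_R(V,R)$ with $\Hom_k(V,k)$.

Call a direct summand of $V$ \emph{Lagrangian} if it is isotropic and has half the rank of $V$. Both $U$ and $Y$ are stable under $\Gal(L/F)$, so they are isotropic for $[\ ,\ ]$. They are free, hence direct summands since $R$ is self-injective. So they are Lagrangian.

\begin{proposition}\label{prop:matrix}
Let $r=\dim\Sel_\fP(A/K)$. There is an alternating $r\times r$ matrix $H$ with entries in $\m$ such that $\Sel_\fP(A/L)\cong\ker(H\colon R^r\to R^r)$.
\end{proposition}

\begin{proof}
Choose direct summands $U_1\subseteq U$ and $Y_1\subseteq Y$ that pair perfectly with each other, of the largest possible rank. Then $V=(U_1\oplus Y_1)\oplus V_0$, where $V_0$ is the orthogonal complement of $U_1\oplus Y_1$. Since $U$ and $Y$ are isotropic, we have
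\[
U=U_1\oplus U_0,\qquad Y=Y_1\oplus Y_0,
\]
where $U_0=U\cap V_0$ and $Y_0=Y\cap V_0$ are Lagrangian in $V_0$. Moreover $U\cap Y=U_0\cap Y_0$. By maximality $[U_0,Y_0]\subseteq\m$, so $U_0$ and $Y_0$ have the same image in $V_0/\m V_0$.

As $2$ is invertible, $Y_0$ has a Lagrangian complement $Y_0'$ in $V_0$, which the pairing identifies with the dual of $Y_0$. By Nakayama's lemma, $U_0$ is the graph of a map $h\colon Y_0\to\m Y_0'$, and $U_0\cap Y_0=\ker h$. The isotropy of $U_0$ says that $[x,hy]+[hx,y]=0$. So the matrix $H$ of $h$ in dual bases is alternating, with entries in $\m$.

It remains to find the size of $H$. The ideal $\m$ kills $R^G\cong k$, so the size is $\dim(\ker H)^G$. By Lemmas \ref{lem:free} and \ref{lem:control}(ii), this equals $r$.
\end{proof}

\subsection{Comparison with random matrices}
If $S$ is a finite-dimensional commutative algebra over a field and $H$ is an $r\times r$ matrix over $S$, write $\nul(H\mid S)$ for the dimension of the kernel of $H$ on $S^r$.

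\begin{proposition}\label{prop:random}
Let $S$ be a finite-dimensional commutative algebra over a field $\kappa$ of characteristic $p$, and let $q>1$ be a power of $p$. Let $H=(h_{ij})$ be an alternating $r\times r$ matrix over $S$ with $h_{ij}^q=0$ for all $i,j$. Then
\[
\nul(H\mid S)\ge\rho_r(q)\dim_\kappa S.
\]
\end{proposition}

\begin{proof}
We may assume that $\kappa$ is algebraically closed. We use the following form of semicontinuity twice. If a matrix over $\kappa$ depends polynomially on a parameter, and has the same nullity at all non-zero values of it, then its nullity at $0$ is at least as large.

Let $X=(x_{ij})$ be the generic alternating matrix, in $e=r(r-1)/2$ variables. For $u\in\kappa$ put
\[
P_u=\kappa[x_{ij}:i<j]\big/\bigl(x_{ij}^q-u^{q-1}x_{ij}\bigr).
\]
The monomials with all exponents below $q$ form a basis of $P_u$. In this basis, the action of $X$ on $P_u^r$ depends polynomially on $u$. For $u\ne0$, the algebra $P_u$ is the ring of functions on $(u\F_q)^e$, so $\nul(X\mid P_u)=q^e\rho_r(q)$. Therefore
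\begin{equation}\label{eq:first}
\nul(X\mid P_0)\ge q^e\rho_r(q).
\end{equation}

Next consider the matrices $H+uX$ over $S\otimes P_0=S[x_{ij}]/(x_{ij}^q)$. We have $(h_{ij}+ux_{ij})^q=0$. So for $u\neq0$ the substitution $x_{ij}\mapsto h_{ij}+ux_{ij}$ is an automorphism of $S\otimes P_0$, with inverse $x_{ij}\mapsto u^{-1}(x_{ij}-h_{ij})$. It carries $X$ to $H+uX$, whence
\[
\nul(H+uX\mid S\otimes P_0)=\dim_\kappa S\cdot\nul(X\mid P_0)\qquad(u\ne0).
\]
At $u=0$ the nullity is $q^e\nul(H\mid S)$. Hence $q^e\nul(H\mid S)\ge\dim_\kappa S\cdot\nul(X\mid P_0)$, and \eqref{eq:first} completes the proof.
\end{proof}

\begin{lemma}\label{lem:rho}
If $r=\epsilon+2m$ with $\epsilon\in\{0,1\}$ and $m\ge1$, then $\rho_r(q)\ge\epsilon+2q^{-(2\epsilon+1)}$.
\end{lemma}

\begin{proof}
The proportion of non-degenerate alternating forms on $\F_q^{2m}$ is $\prod_{i=1}^m(1-q^{1-2i})$. Counting forms on $\F_q^{2m+1}$ according to their radical, we find that the proportion with nullity one is $\prod_{i=1}^m(1-q^{-1-2i})$. In both cases, a proportion at least $q^{-(2\epsilon+1)}$ of the matrices has nullity greater than $\epsilon$, and hence at least $\epsilon+2$.
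\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{th:main}]
If $h=\sum a_gg\in\m$, then $h^q=\sum a_g^q=(\sum a_g)^q=0$, because $q$ kills $G$. So Proposition \ref{prop:random} applies to the matrix of Proposition \ref{prop:matrix}, with $S=R$. The last assertion follows from Lemma \ref{lem:rho}.
\end{proof}

\section{Anticyclotomic Iwasawa theory}\label{sec:iwasawa}

Let $K_\infty/K$ be an infinite extension satisfying \eqref{Dih} and \eqref{Loc}. Put $\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\cO[[\Gamma]]$. In this section we assume:
\begin{equation}\tag{$\Sha$-nontriv}\label{Nontriv}
\epsilon:=s(K)\le1\quad\text{and}\quad t(K)>0.
\end{equation}
Put $c=2\epsilon+1$ and $r=\epsilon+t(K)$. By \ref{D3}, Theorem \ref{th:main} and Lemma \ref{lem:rho}, every finite layer $L$ whose group is killed by $q$ satisfies
\begin{equation}\label{eq:key}
s(L)+t(L)\ge(\epsilon+2q^{-c})[L:K].
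\end{equation}
To bound $t(L)$ from below, we must therefore bound $s(L)$ from above.

Let $X$ be the Pontryagin dual of $\varinjlim_L\Sel_{\fP^\infty}(A/L)$. By Lemma \ref{lem:control}, the module of coinvariants $X_L$ of $X$ under $\Gal(K_\infty/L)$ is dual to $\Sel_{\fP^\infty}(A/L)$. In particular, $X$ is generated over $\Lambda$ by $r$ elements. For $\chi\in\Ghat$, let $r_\chi$ be the dimension of $X\otimes_{\Lambda,\chi}\bar\Q_p$. Then $r_\chi\le r$, the trivial character has $r_1=\epsilon$, and
\begin{equation}\label{eq:chars}
s(L)=\sum_{\chi\in\widehat{\Gal(L/K)}}r_\chi,\qquad s(L)+t(L)=\dim X_L/\fP X_L.
\end{equation}

\subsection{Multiple $\Z_p$-extensions}
Suppose that $\Gamma\cong\Z_p^d$. A \emph{flat of dimension $m$} is a coset in $\Ghat$ of a subgroup isomorphic to $(\Q_p/\Z_p)^m$. It contains at most $p^{mn}$ elements of $\Ghat[p^n]$. The intersection of two flats is a finite union of flats. Monsky proved that, for every $\theta\in\Lambda$, the set of $\chi\in\Ghat$ with $\theta(\chi)=0$ is a finite union of flats \cite[Section 2]{Mon}.

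\begin{theorem}\label{th:Zpd}
Assume \eqref{Nontriv} and $\Gamma\cong\Z_p^d$ with $d>c$. Then there are fields $K\subseteq L_n\subseteq K_n$ with
\[
t(L_n)\ge(1-o(1))\,p^{(d-c)n}.
\]
\end{theorem}

\begin{proof}
The set $Z=\{\chi:r_\chi>\epsilon\}$ is the zero set of the $\epsilon$-th Fitting ideal of $X$. This ideal is finitely generated, so $Z$ is a finite union of flats. Note that $1\notin Z$.

Suppose first that all these flats have dimension less than $d-c$. Then \eqref{eq:chars} gives $s(K_n)\le\epsilon p^{dn}+O(p^{(d-c-1)n})$. By \eqref{eq:key} with $q=p^n$,
\[
t(K_n)\ge2p^{(d-c)n}-O(p^{(d-c-1)n}),
\]
and we take $L_n=K_n$.

Otherwise $Z$ contains a coset $\chi_0S$, with $S\cong(\Q_p/\Z_p)^m$ and $m\ge d-c\ge1$. Let $L_n\subseteq K_n$ be the field whose Galois group $G_n$ has character group $S[p^n]$. Since $1\notin Z$, the set $Z\cap S$ is a finite union of flats of dimension less than $m$. Hence
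\begin{equation}\label{eq:upper}
s(L_n)\le\epsilon p^{mn}+O(p^{(m-1)n}).
\end{equation}

Let $\cO'$ be the ring of integers of a finite extension of $E_\fP$ containing the values of $\chi_0$, and $k'$ its residue field. Form $X'=X\otimes_\Lambda\cO'[G_n]$ along the map $\gamma\mapsto\chi_0(\gamma)\gamma|_{L_n}$. Its $\cO'$-rank is
\[
\sum_{\chi\in S[p^n]}r_{\chi_0\chi}\ge(\epsilon+1)p^{mn}.
\]
The character $\chi_0$ has $p$-power order, so it is trivial in $k'$. Thus $X'\otimes_{\cO'}k'\cong X_{L_n}\otimes_\cO k'$, and \eqref{eq:chars} gives $s(L_n)+t(L_n)\ge(\epsilon+1)p^{mn}$. Together with \eqref{eq:upper}, this yields $t(L_n)\ge(1-o(1))p^{mn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tower}]
Condition \eqref{Coh} holds by Remark \ref{rk:coh}. Absolute irreducibility also shows that $A$ does not acquire complex multiplication over $K$. Since $y_K$ has infinite order, \cite[Theorem 3.2]{Nek} shows that $\rk_{\cO_E}A(K)=1$ and that $\Sha(A/K)$ is finite. So \eqref{Nontriv} holds with $\epsilon=1$, and Theorem \ref{th:Zpd} applies with $c=3$.
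\end{proof}

\begin{remark}
Suppose that Theorem \ref{th:MMZ} applies to another prime $\fP'\mid p$ of $E$. Then $\rk_{\cO_E}A(K_n)=p^{dn}$, and \eqref{eq:key} gives directly $\dim\Sha(A/K_n)[\fP]\ge2p^{(d-3)n}$ for all $n\ge1$.
\end{remark}

\begin{remark}
An argument that uses only an alternating presentation cannot weaken the condition $d\ge4$. Take $\cO=\Z_p$ and $d=3$, let $\gamma_1,\gamma_2,\gamma_3$ be a basis of $\Gamma$, and put
\[
J=(\gamma_1-1,\ \gamma_2-1,\ 1+\gamma_3+\dots+\gamma_3^{p-1})\subset\Lambda.
\]
The Koszul complex presents $J$ by an alternating $3\times3$ matrix, and $J_K\cong\Z_p\oplus(\Z/p\Z)^2$. But the torsion of $J_L$ is that of $H_1(\Gal(K_\infty/L),\Lambda/J)$. This is bounded independently of $L$, since $\Lambda/J\cong\Z_p[\mu_p]$.
\end{remark}

\subsection{Extensions of exponent $p$}

\begin{theorem}\label{th:tame}
Assume \eqref{Nontriv}, and that $\Gamma$ is infinite of exponent $p$. Then $K_\infty/K$ has an infinite subextension all of whose finite layers $L$ satisfy
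\[
t(L)\ge2p^{-c}\,[L:K].
\]
\end{theorem}

\begin{proof}
We have $X_K\cong\cO^\epsilon\oplus\bigoplus_{i=1}^{r-\epsilon}\cO/\fP^{a_i}$. Lift the standard generators to $X$, and the $r-\epsilon$ standard relations to relations among these lifts. A maximal minor of the resulting matrix is an element $\theta\in\Lambda$ with $\theta(1)\ne0$, such that $r_\chi\le\epsilon$ whenever $\theta(\chi)\ne0$. By \eqref{eq:key} and \eqref{eq:chars}, it suffices to find an infinite subgroup of $\Ghat$ on which $\theta$ does not vanish.

We use an argument from the theory of horizontal $p$-adic $L$-functions \cite{KN}. Suppose that $\theta$ does not vanish on a finite subgroup $S$. The function
\[
\Theta(\chi)=\prod_{\psi\in S}\prod_{i=1}^{p-1}\theta(\psi\chi^i)
\]
is given by an element of $\cO[\mu_p][[\Gamma]]$, and $\Theta(1)\ne0$. Let $S'$ be a finite subgroup with $S\cap S'=1$. By orthogonality, $\sum_{\chi\in S'}\Theta(\chi)$ is divisible by $\#S'$. If $S'$ is large, this sum cannot equal $\Theta(1)$, so $\Theta(\chi)\ne0$ for some $\chi\ne1$ in $S'$. Then $\theta$ does not vanish on the larger group generated by $S$ and $\chi$. We start from $S=1$ and iterate.
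\end{proof}

\begin{remark}
Such extensions exist whenever $K/F$ is a CM extension, $W$ is two-dimensional and absolutely irreducible over $K$, and all $\Phi_v(k_v)[\fP]$ vanish. Indeed, some element of $G_{K(\mu_p)}$ is not unipotent on $W$, for otherwise $G_K$ would act through an abelian group. That element has determinant one, so it has no eigenvalue $1$. Hence infinitely many primes of $F$ split completely in $K(\mu_p)$ and satisfy (c). The ring class fields with conductor supported on these primes contain an infinite extension of $K$ of exponent $p$.
\end{remark}

\section{The part prime to $p$}\label{sec:limit}

We now work in the setting of Theorem \ref{th:limit}, so $q=p^d$ is the norm of $\p$. Let $f$ be the newform attached to $A$. For $p$ outside a finite set, $p$ is unramified in $K$ and prime to the level of $f$, and class field theory gives
\[
\Gamma=\Gal(K_\infty/K)\cong(1+\p\cO_{K,\p})/(1+\p\cO_{F,\p})\cong\Z_p^d.
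\]
The places above $\p$ are totally ramified in $K_\infty$. A character $\chi$ of order $p^j>1$ has conductor $\p^{m_\chi}$ with $m_\chi=j+1$, and there are $q^j-q^{j-1}$ such characters. We put $m_\chi=0$ for $\chi=1$.

\subsection{A congruence for units of the Iwasawa algebra}
The next lemma is a standard use of the integral logarithm for group rings; see \cite{Tay}. It gives convergence only for $d\ge2$.

\begin{lemma}\label{lem:dwork}
If $u\in\Z_p[[\Gamma]]$ satisfies $u(1)=1$, then $\prod_{\chi\in\Ghat[p^n]}u(\chi)\equiv1\pmod{p^{(d-1)n+1}}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the ring endomorphism given by $\gamma\mapsto\gamma^p$. Since $u^p\equiv\varphi(u)\bmod p$, the element $\nu=p^{-1}\log(u^p/\varphi(u))$ lies in $\Z_p[[\Gamma]]$. We have $\log u(\chi)=\nu(\chi)+p^{-1}\log u(\chi^p)$. So, if $\chi^{p^n}=1$,
\[
\log u(\chi)=\sum_{j=0}^{n-1}p^{-j}(\varphi^j\nu)(\chi).
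\]
By orthogonality, the sum of $(\varphi^j\nu)(\chi)$ over $\Ghat[p^n]$ lies in $p^{dn}\Z_p$. Hence the logarithm of the product lies in $p^{(d-1)n+1}\Z_p$. The product itself lies in $1+p\Z_p$, where the logarithm is an isometry.
\end{proof}

\subsection{Toric periods}
We recall Waldspurger's formula in the explicit form of \cite[Theorem 1.8]{CST}. Since $L(A/K,1)\ne0$, the local root numbers determine a totally definite quaternion algebra $\mathcal{B}/F$ containing $K$. The Jacquet--Langlands transfer of $f$ contains an $\cO_E$-valued test vector $\phi$ on $\mathcal{B}^\times\backslash\widehat{\mathcal{B}}^\times/\widehat F^\times$ for the trivial character of $K$.

A character $\chi\in\Ghat$ is unramified away from $\p$, and trivial at every non-split place other than $\p$. So only the component at $\p$ of the test vector depends on $\chi$. Choose $g_0=1,g_1,g_2,\dots$ in $\mathcal{B}_\p^\times\cong\GL_2(F_\p)$ describing a half-line in the Bruhat--Tits tree, whose $m$-th maximal order meets $K_\p$ in the order $\cO_m$ of conductor $\p^m$. Let $T_m$ be the family of products $az$, where $a$ runs over representatives of $\widehat K^\times/K^\times\widehat F^\times\widehat\cO_K^\times$ and $z$ over representatives of $\cO_0^\times/\cO_m^\times$. Put
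\[
P(\chi)=\sum_{t\in T_{m_\chi}}\chi(t)\,\phi(tg_{m_\chi}).
\]
The formula says that for each real embedding $\sigma$ of $E$ there is a constant $C_\sigma\neq0$, independent of $\chi\in\Ghat$, such that
\begin{equation}\label{eq:wald}
q^{m_\chi}L(f^\sigma/K,\chi,1)=C_\sigma\,P^\sigma(\chi)\,P^\sigma(\chi^{-1}).
\end{equation}
Here $P^\sigma$ is formed with $\sigma\circ\phi$. The element $P(1)\in\cO_E$ is non-zero and independent of $\p$. We exclude the finitely many $p$ that divide its norm.

Fix an embedding $\iota\colon E\to\bar\Q_p$, and let $\alpha$ be the unit root of $X^2-\iota(a_\p)X+q$. We use the regularised theta elements of Bertolini and Darmon \cite{BD}. For $m\ge1$, put
\[
\theta_m=\alpha^{-m}\sum_{t\in T_m}\bigl(\iota\phi(tg_m)-\alpha^{-1}\iota\phi(tg_{m-1})\bigr)\,t|_{K_{m-1}}.
\]
The Hecke relation at the $m$-th vertex reads
\[
\sum_{z\in\cO_m^\times/\cO_{m+1}^\times}\phi(tzg_{m+1})=a_\p\phi(tg_m)-\phi(tg_{m-1}),
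\]
and the sum has $q$ terms. So the $\theta_m$ are compatible, and they define an integral measure $\theta_\iota$ on $\Gamma$. At the initial vertex, the Hecke relation gives $\sum_{t\in T_1}\phi(tg_1)=(a_\p-1-\eta)P(1)$, and we have $\#T_1=(q-\eta)\#T_0$. Therefore
\begin{equation}\label{eq:interp}
\theta_\iota(1)=(1-\alpha^{-1})(1-\eta\alpha^{-1})\,\iota P(1),\qquad
\theta_\iota(\chi)=\alpha^{-m_\chi}\,\iota P(\chi)\quad(\chi\ne1).
\end{equation}
By our hypotheses, $\theta_\iota(1)$ is a unit.

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{th:limit}]
The extension $K_n/K$ is unramified at the places of bad reduction, so $\Omega_{A/K_n}=\Omega_{A/K}^{q^n}$. The conductor--discriminant formula gives $|D_{K_n}|=|D_K|^{q^n}\prod_\chi q^{2m_\chi}$, where $\chi$ runs over $\Ghat[p^n]$. Hence \eqref{eq:wald} yields
\[
B_n/B_0^{q^n}=b_n^2,\qquad b_n=N_{E/\Q}\Bigl(\prod_\chi P(\chi)/P(1)\Bigr)\in\Q.
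\]

Apply Lemma \ref{lem:dwork} to $u=\prod_\iota\theta_\iota/\theta_\iota(1)\in\Z_p[[\Gamma]]$. By \eqref{eq:interp}, we obtain
\[
b_n\equiv\beta^{c_n}\cE^{q^n-1}\pmod{p^{(d-1)n+1}},
\]
where
\[
c_n=\sum_{j=1}^n(j+1)(q^j-q^{j-1})=\frac{2-q}{q-1}+q^n\Bigl(n+1-\frac1{q-1}\Bigr).
\]
Both $c_n$ and $q^n-1$ are divisible by $p-1$, so we may replace $\beta$ and $\cE$ by $\langle\beta\rangle$ and $\langle\cE\rangle$. Every $q^n$-th power in $1+p\Z_p$ is congruent to $1$ modulo $p^{dn+1}$. This proves the congruence.

Put $\mu=\beta^{q-2}\cE^{q-1}$. Then $\lambda^{q-1}\mu^2$ is a root of unity, so $\lambda$ is algebraic. The Frobenius roots generate a CM field, whose complex conjugation sends each $\alpha$ to $q/\alpha$. Normalise the valuation of $\bar\Q_p$ so that $q$ has valuation $1$. Then $\mu$ has valuation $0$, while its complex conjugate has valuation
\[
(q-2)\dim A-2(q-1)\dim A=-q\dim A.
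\]
So no positive power of $\mu$, and hence of $\lambda$, is rational.

Finally, assume the Birch--Swinnerton-Dyer formula
\[
B_n=\#\Sha(A/K_n)\cdot\mathrm{Tam}_n/w_n,\qquad w_n=\#A(K_n)_{\mathrm{tors}}\cdot\#A^\vee(K_n)_{\mathrm{tors}},
\]
where $\mathrm{Tam}_n$ is the product of the Tamagawa numbers. Then $B_0$ is rational, and $\langle B_0\rangle^{q^n}\to1$. A place of bad reduction has cyclic decomposition group in $K_n/K$. So the number of places above it is divisible by $p^{(d-1)n}$, and $\langle\mathrm{Tam}_n\rangle\to1$.

Let $v$ be a place of $K$ above $\p$. The prime-to-$p$ torsion of $A(K_n)$ embeds in $\tilde A_v(k_v)$, since $v$ is totally ramified. The group $A(K)[p]$ also embeds there, since $K_v/\Q_p$ is unramified and $p$ is odd. As $\cE$ is a unit, it follows that $A(K)[p]=0$, and hence $A(K_n)[p]=0$. The same holds for $A^\vee$. So $w_n$ is eventually equal to a constant $w$, and
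\[
\langle\#\Sha(A/K_n)\rangle\longrightarrow\langle w\rangle\lambda.
\]
If the prime-to-$p$ part of $\#\Sha(A/K_n)$ took some value infinitely often, then $\lambda^{p-1}$ would be rational. So it tends to infinity.
\end{proof}

\end{document}
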